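\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of the generalized packing--covering conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elimelech, Firer and Schwartz conjectured that the generalized Hamming weights and the generalized covering radii of a linear code $\C$ are related by $d_t(\C)\le 2R_t(\C)+2$. Alfarano, Marino, Neri and Trombetti recently proved this by a long case analysis and a computer verification. We give a short, self-contained proof, valid for all finite fields and all admissible orders, which needs no computer. The main new ingredient is a Hamming-type bound for $d_t(\C)$ that loses a factor linear in $t$, in place of an exponential one.
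\end{abstract}

\section{Introduction}

A linear code with minimum distance $d$ has covering radius at least $\lfloor(d-1)/2\rfloor$. Each of these two parameters is the first term of a hierarchy. Wei~\cite{Wei} extended the minimum distance to the \emph{generalized Hamming weights} $d_t(\C)$, which measure how small the support of a $t$-dimensional subcode can be. Elimelech, Firer and Schwartz~\cite{EFS} extended the covering radius to the \emph{generalized covering radii} $R_t(\C)$, which measure how many coordinates must be altered to move $t$ vectors into the code at once. Geometric accounts of the two hierarchies can be found in~\cite{TV} and~\cite{AMNTgeo}.

The \emph{generalized packing--covering conjecture} of \cite[Section~VI]{EFS} predicts that $\lfloor(d_t(\C)-1)/2\rfloor\le R_t(\C)$ at every order. Yu and Schwartz~\cite{YS} proved it for $t=2$ and in several other ranges, among them all rates up to $3/5$. Essayag and Zabokritskiy~\cite{EZ} added the codes of redundancy at most $14$ and those with $q\ge R_t(\C)$. The full conjecture was then proved by Alfarano, Marino, Neri and Trombetti~\cite{AMNT}. Their proof starts from the cases in~\cite{YS,EZ}, reduces the problem to a finite one through many separate estimates, and checks more than two million parameter tuples by computer.

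The purpose of this paper is to give a proof of their theorem that can be checked by hand.

\begin{theorem}\label{thm:main}
Every $[n,k]_q$ linear code $\C$ satisfies
$$
d_t(\C)\le 2R_t(\C)+2\qquad\text{for all }1\le t\le\min\{k,n-k\}.
$$
\end{theorem}

No previously known case is assumed. One argument covers all orders $t\ge3$, and for $t=2$ we include a condensed form of the argument of Yu and Schwartz.

\subsection*{Outline of the proof}

Let $\rho:=n-k$, let $3\le t\le r$, and assume $d_t(\C)\ge2r+3$. We show that a Hamming ball of radius $r$ and length $n$, over an alphabet of size $q^t$, has fewer than $q^{t\rho}$ elements. The ball-covering bound then rules out $R_t(\C)=r$. Contradicting that bound is also the strategy of~\cite{YS,EZ,AMNT}.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*,align=left]
\item \emph{A Hamming-type bound.} If $d_t(\C)>(t+1)\ell$, then the vectors of weight at most $\ell$ in a coset of $\C$ lie in an affine space of dimension $t-1$, so there are at most $q^{t-1}$ of them. This is \cite[Lemma~13]{YS}; see~\cite{CLZ} for earlier Hamming-type bounds on generalized weights. In~\cite{AMNT} this count is repeated along a sequence of punctured codes. We puncture one extremal set of coordinates, after which the same vectors are almost affinely independent. This replaces the factor $q^{t-1}$ by $qt/2$; see Proposition~\ref{prop:hamming}.

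\item \emph{The choice of $\ell$.} A recurrence for volumes of balls bounds the $t$-th root of the volume by a power of $q$ times a product of $\ell$ simple factors. The recurrence itself selects $\ell$; see Lemma~\ref{lem:volume}.

\item \emph{The comparison.} If $\ell\ge2$, Step~1 gives a second product of $\ell$ factors, and we compare the two products directly. If $\ell=1$, a standard averaging bound takes the place of Step~1; see Theorem~\ref{thm:packing}.
\end{enumerate}

\section{Preliminaries}

This section contains the definitions and the elementary known facts that we use, with their proofs.

\begin{notation}
Throughout, $\C$ is an $[n,k]_q$ code, that is, a $k$-dimensional subspace of $\Fq^n$, and $\rho:=n-k$ is its \textbf{redundancy}. We put $[n]:=\{1,\ldots,n\}$. The \textbf{support} of a set of vectors consists of the coordinates in which at least one of them is nonzero. The \textbf{weight} $\wt(X)$ of a matrix or row vector $X$ is its number of nonzero columns. We write $\C^t$ for the set of $t\times n$ matrices whose rows belong to $\C$.
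\end{notation}

\subsection{Generalized weights, covering radii and puncturing}

\begin{definition}
For $0\le t\le k$, the \textbf{generalized Hamming weight} $d_t(\C)$ is the least size of the support of a $t$-dimensional subcode of $\C$. In particular, $d_0(\C)=0$. For $t\in[\rho]$, the \textbf{generalized covering radius} is
$$
R_t(\C):=\max_{Y\in\Fq^{t\times n}}\ \min_{X\in\C^t}\wt(Y-X).
$$
\end{definition}

This is one of the equivalent definitions of $R_t(\C)$ given in~\cite{EFS}. If the rows of $Y$ are linearly independent modulo $\C$, then $Y-X$ has rank $t$ for every $X\in\C^t$. Hence,
\begin{equation}\label{eq:rt}
R_t(\C)\ge t.
\end{equation}

To \textbf{puncture} $\C$ on $F\subseteq[n]$ is to delete the coordinates in $F$ from all codewords. The following facts are standard; compare \cite[Section~3.3]{AMNT}.

\begin{lemma}\label{lem:puncture}
Let $\C$ be an $[n,k]_q$ code.
\begin{enumerate}[label=(\arabic*)]
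\item Let $s$ be the dimension of the space of codewords supported inside $F\subseteq[n]$. Puncturing on $F$ gives a code $\D$ of dimension $k-s$ and redundancy $\rho-|F|+s$, with $d_i(\D)\ge d_{s+i}(\C)-|F|$ for $i\in[k-s]$.
\item For every integer $0\le x\le\rho$ there is an $[n-x,k]_q$ code $\D$ with $d_t(\D)\ge d_t(\C)-x$ for $t\in[k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\C\to\D$ has an $s$-dimensional kernel. The preimage of an $i$-dimensional subcode thus has dimension $s+i$, and its support has at most $|F|$ further coordinates. This proves (1). For (2), take $x$ coordinates outside an information set, so that $s=0$.
\end{proof}

For $x=\rho$ we get $\D=\Fq^k$, which yields the \emph{generalized Singleton bound} of~\cite{Wei}:
\begin{equation}\label{eq:singleton}
d_t(\C)\le\rho+t.
\end{equation}

\subsection{The first two orders and the covering bound}

The next statement is classical for $t=1$. For $t=2$, both the statement and the argument are those of \cite[Theorem~5]{YS}.

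\begin{proposition}\label{prop:small}
Theorem~\ref{thm:main} holds for $t\le2$.
\end{proposition}

\begin{proof}
Put $d:=d_t(\C)$ and $r:=R_t(\C)$. If $t=1$, a vector of weight $\lfloor d/2\rfloor$ is at distance at least $\lfloor d/2\rfloor$ from every codeword, so $d\le2r+1$.

Let $t=2$ and suppose that $d\ge2r+3$. Let $G\in\C^2$ generate a two-dimensional subcode $\D$ whose support $S$ has size $d$. Divide $S$ into classes according to proportionality of the columns of $G$. List $S$ class by class, and assign its elements alternately to $S_1$ and $S_2$. Then $|S_i|\le\lceil d/2\rceil$, and $|Z\cap S_i|\le(|Z|+1)/2$ for every class $Z$.

Let $Y$ agree with $G$ on $S_1$ and vanish elsewhere. Choose $X\in\C^2$ with $\wt(Y-X)\le r$, and put $X':=G-X\in\C^2$. We have $\wt(X)\le|S_1|+r<d$ and $\wt(X')\le|S_2|+r<d$, so both matrices have rank at most one. As $X+X'=G$, their row spaces are spanned by vectors $c$ and $c'$ forming a basis of $\D$. The zero sets $Z$ and $Z'$ of $c$ and $c'$ in $S$ are therefore disjoint, and each is a class or is empty. Since $Y-X$ equals $X'$ on $S_1$ and $-X$ on $S_2$,
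$$
r\ge d-|Z'\cap S_1|-|Z\cap S_2|\ge d-\frac{|Z|+|Z'|+2}{2}\ge\frac d2-1,
$$
which contradicts $d\ge2r+3$.
\end{proof}

Over an alphabet of size $Q$, a Hamming ball of length $n$ and radius $r$ has \textbf{volume}
$$
\vol_Q(n,r):=\sum_{i=0}^r\binom ni(Q-1)^i.
$$
Regard $t\times n$ matrices as words of length $n$ over the alphabet $\Fq^t$. The $q^{tk}$ balls of radius $R_t(\C)$ around the elements of $\C^t$ cover all $q^{tn}$ words. This gives the \emph{ball-covering bound} of~\cite{EFS}:
\begin{equation}\label{eq:cover}
\vol_{q^t}\bigl(n,R_t(\C)\bigr)\ge q^{t\rho}.
\end{equation}

\section{Codes with a large generalized weight}

We prove two upper bounds on the length of a code whose $t$-th generalized weight is large. The covering radius plays no role in this section.

\subsection{An averaging bound}

The first bound is a special case of a known Plotkin-type estimate; see~\cite{TV}, \cite[Lemma~4.1]{EZ} and \cite[Section~3.2]{AMNT}.

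\begin{lemma}\label{lem:average}
Let $t\in[k]$. If $d_t(\C)\ge t+3$, then $n\le(t+1)(q^\rho-1)/3$.
\end{lemma}

\begin{proof}
By \eqref{eq:singleton}, $\rho\ge3$. Let $H\in\Fq^{\rho\times n}$ be a parity-check matrix of $\C$. A two-dimensional subspace of $\Fq^\rho$ contains at most $t+1$ columns of $H$, counted with multiplicity, since $t+2$ such columns would support a $t$-dimensional subcode. A uniformly random two-dimensional subspace contains any given column with probability at least $(q^2-1)/(q^\rho-1)$. Hence, $n(q^2-1)\le(t+1)(q^\rho-1)$, and $q^2-1\ge3$.
\end{proof}

\subsection{Vectors of small weight in a coset}

The second bound rests on the following observation: an affine dependence among vectors of small weight forces their supports to overlap, and so produces a subcode with very small support.

\begin{lemma}\label{lem:coset}
Let $u,\ell\ge1$ be integers, and let $\D$ be a linear code over $\Fq$ of dimension at least $u$. Suppose that
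$$
d_i(\D)>i\ell\quad\text{for }1\le i<u,
\qquad\text{and}\qquad
d_u(\D)>(u+1)\ell.
$$
Then each coset of $\D$ contains at most $qu/2$ vectors of weight at most $\ell$.
\end{lemma}

\begin{proof}
Let $L$ be the set of these vectors in one coset. An affinely independent subset of $L$ has at most $u$ elements. Indeed, the differences of $u+1$ affinely independent elements would span a $u$-dimensional subcode of $\D$ with support of size at most $(u+1)\ell$.

Consider a minimal affinely dependent subset of $L$, and write its size as $i+2$, so that $1\le i<u$. Its elements satisfy a linear relation in which every coefficient is nonzero. Each coordinate of its support is thus nonzero in at least two of its elements. Their differences span an $i$-dimensional subcode, whence
$$
i\ell<d_i(\D)\le\frac{(i+2)\ell}{2}.
$$
This forces $i=1$. In other words, \emph{every minimal affinely dependent subset of $L$ is a collinear triple}.

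Let $A$ be a maximal affinely independent subset of $L$. Call an affine line \emph{special} if it contains two points of $A$ and a point of $L\setminus A$. By the previous paragraph, the special lines cover $L\setminus A$. Two distinct special lines cannot share a point of $A$. Otherwise, two further points of $L$ from each line would give four coplanar points with no three collinear, that is, a minimal affinely dependent set of size four. So there are at most $|A|/2$ special lines, and
\[
|L|\le|A|+(q-2)\frac{|A|}{2}\le\frac{qu}{2}.\qedhere
\]
\end{proof}

The assumption on the lower weights can be arranged by puncturing.

\begin{proposition}\label{prop:hamming}
Let $t\in[k]$ and let $\ell\ge1$ be an integer. If $d_t(\C)>(t+1)\ell$, then
$$
\binom n\ell(q-1)^\ell\le\frac{qt}{2}\,q^{\rho}.
$$
\end{proposition}

\begin{proof}
Let $s$ be the largest integer in $\{0,\ldots,t\}$ with $d_s(\C)\le s\ell$. Then $u:=t-s\ge1$. Since $n>(t+1)\ell$, we can choose a set $F$ of exactly $s\ell$ coordinates containing the support of an $s$-dimensional subcode. As $d_{s+1}(\C)>(s+1)\ell$, the codewords supported inside $F$ form a space of dimension exactly $s$.

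Puncture $\C$ on $F$. By Lemma~\ref{lem:puncture}(1) and the maximality of $s$, the resulting code $\D$ has redundancy $\rho-s(\ell-1)$ and satisfies the hypotheses of Lemma~\ref{lem:coset}. Counting the vectors of weight $\ell$ coset by coset gives
\begin{equation}\label{eq:punctured}
\binom{n-s\ell}{\ell}(q-1)^\ell\le\frac{qu}{2}\,q^{\rho-s(\ell-1)}.
\end{equation}
For $0\le i<\ell$ we have $n-s\ell-i>u\ell$. Also, $t/u=1+s/u\le1+s\le q^s$. Therefore,
$$
\binom n\ell\Big/\binom{n-s\ell}{\ell}
=\prod_{i=0}^{\ell-1}\left(1+\frac{s\ell}{n-s\ell-i}\right)
\le\left(\frac tu\right)^{\ell}
\le\frac tu\,q^{s(\ell-1)}.
$$
Multiplying this inequality by \eqref{eq:punctured} proves the claim.
\end{proof}

\section{Comparison with the covering bound}

We now bound the volume in \eqref{eq:cover} in a form that matches Proposition~\ref{prop:hamming}, and then compare the two estimates.

\subsection{Volumes of Hamming balls}

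The recurrence \eqref{eq:recurrence} below also appears in the proof of \cite[Lemma~9]{YS} and in \cite[Section~4.4]{AMNT}. We apply it in blocks of $t$ steps.

\begin{lemma}\label{lem:volume}
Let $Q\ge2$, $b\ge1$ and $1\le t\le r$ be integers, and put
$$
a_j:=2+\frac{b-1}{(j-1)t+1}\qquad(j\ge2).
$$
Let $\ell$ be the largest integer with $1\le\ell\le\lceil r/t\rceil$ such that $a_j>Q$ for all $2\le j\le\ell$. Then
$$
\vol_Q(b+2r,r)\le Q^{2r-t\ell}\binom{b+2t}{t}\prod_{j=2}^{\ell}a_j^{\,t}.
$$
For $\ell=1$, the condition on the $a_j$ is vacuous and the product is $1$.
\end{lemma}

\begin{proof}
Put $V_i:=\vol_Q(b+2i,i)$. Fix $i\ge1$, let $N:=b+2i-2$, and let $T:=\binom N{i-1}(Q-1)^{i-1}$ be the last summand of $V_{i-1}$. Sorting words by their last two entries, we find
$$
V_i=\vol_Q(N,i)+2(Q-1)V_{i-1}+(Q-1)^2(V_{i-1}-T).
$$
Since $\vol_Q(N,i)=V_{i-1}+(Q-1)T\,(b+i-1)/i$, this becomes
\begin{equation}\label{eq:recurrence}
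V_i=Q^2V_{i-1}+(Q-1)T\left(2+\frac{b-1}{i}-Q\right).
\end{equation}
Now let $t<i\le r$ and $j:=\lceil i/t\rceil$. Then $2+(b-1)/i\le a_j$ and $(Q-1)T\le QV_{i-1}$, so
$$
V_i\le Q^2\max\{1,a_j/Q\}\,V_{i-1}.
$$
Each $j\in\{2,\ldots,\lceil r/t\rceil\}$ arises from at most $t$ values of $i$. As the $a_j$ are nonincreasing, the maximum equals $a_j/Q$ for $j\le\ell$ and $1$ for $j>\ell$. Hence,
$$
V_r\le V_t\,Q^{2(r-t)}\prod_{j=2}^{\ell}(a_j/Q)^t.
$$
Finally, $V_t\le\binom{b+2t}{t}Q^t$, because every word of weight at most $t$ is supported inside some set of $t$ coordinates.
\end{proof}

\subsection{The orders \texorpdfstring{$t\ge3$}{t >= 3}}

\begin{theorem}\label{thm:packing}
Let $\C$ be an $[n,k]_q$ code with redundancy $\rho$, let $3\le t\le k$, and let $r\ge t$ be an integer. If $d_t(\C)\ge2r+3$, then
$$
\vol_{q^t}(n,r)<q^{t\rho}.
$$
\end{theorem}

\begin{proof}
Put $b:=n-2r\ge3$ and $m:=b+2t$. By \eqref{eq:singleton}, $\rho\ge2r-t+3$. Let $a_j$ and $\ell$ be as in Lemma~\ref{lem:volume}, with $Q=q^t$, and suppose that $\vol_{q^t}(n,r)\ge q^{t\rho}$. We take $t$-th roots in that lemma and apply the arithmetic--geometric mean inequality to $m(m-1)\cdots(m-t+1)$. This gives
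\begin{equation}\label{eq:upper}
q^{\rho-2r+t\ell}\le\frac{m-(t-1)/2}{(t!)^{1/t}}\,\prod_{j=2}^{\ell}a_j.
\end{equation}

\medskip
\noindent\textbf{Case 1: $\ell=1$.}
Lemma~\ref{lem:puncture}(2) with $x=2r-t$ gives a code $\D$ of length $m-t$ and redundancy $h:=\rho-2r+t\ge3$, with $d_t(\D)\ge t+3$. By Lemma~\ref{lem:average} and $q^h\ge8$,
$$
m-\frac{t-1}{2}=(m-t)+\frac{t+1}{2}\le(t+1)\,\frac{2q^h+1}{6}\le\frac{17}{48}(t+1)q^h.
$$
Moreover, $(t+1)^t/t!=\prod_{i=1}^t(1+1/i)^i<\mathrm e^t$. Thus \eqref{eq:upper} yields $q^h<\frac{17\mathrm e}{48}q^h$, which is false because $\mathrm e<2.8<48/17$.

\medskip
\noindent\textbf{Case 2: $\ell\ge2$.}
Put $x:=2r+2-(t+1)\ell$. Since $\ell\le\lceil r/t\rceil$, we have $r\ge(\ell-1)t+1$, and so
$$
0<(\ell-2)(t-1)+2\le x\le2r-2t<\rho.
$$
Lemma~\ref{lem:puncture}(2) gives a code $\D$ of length $b-2+(t+1)\ell$ and redundancy $\rho-2r-2+(t+1)\ell$, with $d_t(\D)>(t+1)\ell$. Applying Proposition~\ref{prop:hamming} to $\D$ and using $q\ge2$, we obtain
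\begin{equation}\label{eq:lower}
q^{\rho-2r+t\ell}
\ge\frac{2q}{t}\left(1-\frac1q\right)^{\ell}\binom{b-2+(t+1)\ell}{\ell}
\ge\frac4t\prod_{j=1}^{\ell}c_j,
\qquad
c_j:=\frac{b-2+t\ell+j}{2j}.
\end{equation}

We compare the factors in \eqref{eq:upper} and \eqref{eq:lower}. For $3\le j\le\ell$,
$$
a_j\le2+\frac{b-1}{2j+1}\le2+\frac{b-2}{2j}\le c_j.
$$
The first inequality holds because $(j-1)t+1\ge3j-2\ge2j+1$. Together with $a_j>q^t>3$, it shows that $(b-1)/(2j+1)>1$, which implies the second. The third holds because $t\ell+j\ge4j$.

The remaining factors satisfy
$$
c_1\ge\frac{m-1}{2},\qquad c_2\ge\frac m4,\qquad
m-\frac{t-1}{2}\le m-1,\qquad a_2=\frac{m+1}{t+1}.
$$
Hence, \eqref{eq:upper} and \eqref{eq:lower} imply
$$
\frac{m(m-1)}{2t}\le\frac{m-1}{(t!)^{1/t}}\cdot\frac{m+1}{t+1}.
$$
As $m>2t$, it follows that
$$
(t!)^{1/t}\le\frac{2t}{t+1}\cdot\frac{m+1}{m}<\frac{2t+1}{t+1}.
$$
For $t=3$ this says that $6<343/64$, and for $t\ge4$ it gives $t!<2^t$. Both are false.
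\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:small} covers $t\le2$. Let $t\ge3$ and put $r:=R_t(\C)$, so that $r\ge t$ by \eqref{eq:rt}. If $d_t(\C)\ge2r+3$, then Theorem~\ref{thm:packing} contradicts \eqref{eq:cover}. Therefore, $d_t(\C)\le2R_t(\C)+2$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:packing} says more than is needed here. Under its hypotheses, no choice of $q^{tk}$ balls of radius $r$ covers $\Fq^{t\times n}$, whether or not their centres form a linear code.
\end{remark}

\end{document}
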